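\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}

\title{Randomness helps pushdown automata to predict normal sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
No finite automaton can become rich by betting on a normal sequence, and recent work shows that coin tosses do not change this, whether success is required with positive probability, almost surely or in expectation. Bienvenu, Gimbert and Pulari asked whether coins are also useless to pushdown automata. We show that they are not, by the widest possible margin. For every $\varepsilon>0$ we construct a binary sequence on which every deterministic pushdown gambler has bounded capital, while one pushdown gambler with a fair coin almost surely has capital at least $2^{(1/2-\varepsilon)n}$ at every large time $n$. The same sequence separates deterministic from probabilistic pushdown selection. The constant $1/2$ is optimal: on a normal sequence, the expected capital of a probabilistic pushdown gambler is at most $2^{n/2+o(n)}$.
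\end{abstract}

\section{Introduction}

\subsection{Normality, gambling and coin tosses}

A sequence over a finite alphabet $A$ is \emph{normal} when each word of length $k$ has limiting frequency $|A|^{-k}$ in it. Two classical theorems recast this as a statement about prediction. One concerns \emph{selectors}, which decide before each letter whether to keep it. The other concerns \emph{gamblers}, which bet on each letter at fair odds and \emph{succeed} if their capital is unbounded.

If a gambler tosses coins, its capital $C_n$ after $n$ letters is a random variable. As in~\cite{BM,BCG}, it \emph{$\PP$-succeeds} if $(C_n)$ is unbounded with positive probability, \emph{$\PP1$-succeeds} if this has probability one, and \emph{$\EE$-succeeds} if $(\EE[C_n])$ is unbounded. For finite automata the picture is now complete.

\begin{theorem}[\cite{Aga,SS,Lec,BGP,BCG}]
The following properties of a sequence $X$ are equivalent.
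\begin{enumerate}
\item $X$ is normal.
\item Every finite-state selector, deterministic or probabilistic, almost surely selects a finite or normal subsequence of $X$.
\item No deterministic finite-state gambler succeeds on $X$.
\item No probabilistic finite-state gambler $\PP$-succeeds, $\PP1$-succeeds or $\EE$-succeeds on $X$.
\end{enumerate}
\end{theorem}

The deterministic statements are due to Agafonov and to Schnorr and Stimm. Probabilistic automata were treated by L\'echine, Seiller and Simonsen and by Bienvenu, Gimbert and Pulari, and expected capital by Bienvenu, Cifuentes and Gimbert. Cifuentes, Figueira, Bendersky and Moroni~\cite{CFBM} have since shown that probabilistic, quantum and counter automata all have the same asymptotic predictability as finite automata. At the other end of the scale, for Turing machines, Buss and Minnes~\cite{BM} derandomized $\PP1$-success and $\EE$-success in their model of probabilistic strategies. Bienvenu, Delle Rose and Steifer~\cite{BDS} showed that $\PP$-success cannot be derandomized.

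Pushdown automata lie in between. They can select biased subsequences of normal sequences~\cite{MR}, win on some of them (see~\cite{DN}), and even compress some of them~\cite{CP}. The closing section of~\cite{BGP} asks whether randomness remains useless for this model. If a probabilistic pushdown selector finds a bias in $X$, does a deterministic one? If a probabilistic pushdown gambler wins on $X$, does a deterministic one? What if the probabilistic gambler wins exponentially fast? One sequence answers all three questions in the negative.

\begin{theorem}\label{thm:main}
For every $\varepsilon>0$ there is a sequence $X\in\{0,1\}^\omega$ with the following properties.
\begin{enumerate}
\item[(i)] Every deterministic pushdown selector selects a finite or normal subsequence of $X$, and every deterministic pushdown gambler has bounded capital on $X$.
\item[(ii)] Some pushdown gambler with a fair coin and rational bets almost surely satisfies $C_n\ge 2^{(1/2-\varepsilon)n}$ on $X$ for all large $n$.
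\item[(iii)] Some pushdown selector with a fair coin almost surely selects a subsequence of $X$ of positive lower density in which the lower frequency of $0$ is at least $1-\varepsilon$.
\end{enumerate}
\end{theorem}

By (i), $X$ is normal. By (ii), the expected capital also grows exponentially. So none of the three notions of success can be derandomized for pushdown automata, in contrast with both finite automata and Turing machines. The gap cannot be made larger.

\begin{theorem}\label{thm:upper}
On a normal binary sequence, every probabilistic pushdown gambler satisfies $\EE[C_n]\le 2^{n/2+o(n)}$, and almost surely $C_n\le 2^{n/2+o(n)}$.
\end{theorem}

Doty and Nichols~\cite{DN} asked whether a stack can divide finite-state dimension by more than two. Theorem~\ref{thm:upper} shows that on normal sequences it cannot, even with coins.

Coins are known to help pushdown automata to recognize languages~\cite{Fre,HS}, but this does not give Theorem~\ref{thm:main}. A normal sequence has no markers to announce an instance of a hard problem. It contains, with positive frequency, every word on which the probabilistic automaton errs. It also supplies a deterministic automaton with letters that can be used in place of coins.

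\subsection{Notation and terminology}

A \emph{uniform} word or input has independent, uniformly distributed letters. Intervals such as $[i,j]$ consist of integers. A sequence over $A$ is \emph{balanced} if each letter has frequency $1/|A|$ in it. The \emph{discrepancy} of a finite word $w$ is $\max_{a\in A}\big||w|_a-|w|/|A|\big|$, where $|w|_a$ counts the occurrences of $a$. The discrepancy of a selector on a word is that of the subword it selects.

\subsection{Probabilistic pushdown betting automata}

A pushdown automaton has a finite set $Q$ of states and a stack over a finite alphabet, whose bottom symbol is never removed. A \emph{mode} is a pair formed by a state and a top symbol. Each mode is of one of two types.
\begin{itemize}
\item In an \emph{erasing} mode the automaton removes the top symbol and changes state, without reading.
\item In a \emph{reading} mode it reads a letter, changes state, and replaces the top symbol by a word of length at most some constant $\Delta$.
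\end{itemize}
In a probabilistic automaton the move is drawn from a distribution that depends on the mode and on the letter read. We observe configurations only after the erasing moves have finished.

A selector is an automaton with a set of reading modes, in which it keeps the next letter. A gambler is an automaton with real numbers $\gamma(\theta,a)\ge0$ such that $\sum_a\gamma(\theta,a)=|A|$. It starts with capital $1$, and reading $a$ in mode $\theta$ multiplies the capital by $\gamma(\theta,a)$.

Arbitrary deterministic silent moves, as allowed in~\cite{DN}, reduce to this form. Starting from a given mode, such moves either remove the top symbol, or stop after replacing it by a fixed nonempty word, or run forever. The first case is an erasing mode. The second can be merged with the next reading move. The third can be replaced by a sink that neither bets nor selects. We use such moves freely when describing automata.

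\subsection{Overview of the proof}

The sequence is a concatenation of stages. A stage is essentially a uniform word $w$ followed by a \emph{mirror} $v$, which repeats most of the bits of $w$ in reverse order. Our gambler stores $w$ and predicts $v$. Palindromes are the usual way to exploit a stack~\cite{MR,DN}, and the rule of popping when the input matches the top of the stack comes from~\cite{CP}. A deterministic automaton can of course do the same. Three further ingredients separate the two.

\emph{A test that needs coins.} A random walk of $m$ steps on the stack reaches height about $\sqrt m$. A deterministic automaton that reads one letter $m$ times builds a periodic stack of bounded or linear height. We use this to write an order to erase part of the stack, which the gambler obeys for some values of $m$ and ignores for others, and which a given deterministic automaton treats alike in both cases. In one of the two cases that automaton ends up under a layer of stack that uniform input is very unlikely to remove. It has then lost access to $w$ (Section~\ref{sec:bury}).

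\emph{A mirror that repairs errors.} All words occur inside $w$, including such tests, so the gambler's stack after $w$ is random. The mirror must bring all possible runs back into agreement, and yet be exactly uniform (Section~\ref{sec:mirror}).

\emph{Protection of sparse selectors.} The first two ingredients defeat finitely many selectors, up to an error that is a small fraction of the length. A selector that selects rarely is handled by giving it fresh random letters (Section~\ref{sec:general}).

\section{Some elements of pushdown automata theory}

In this section $\D$ is a deterministic pushdown automaton over $A$.

\subsection{Risk and solid modes}

Let $h_t$ be the height of the stack after $t$ letters. A level $h$ of the stack is \emph{lost} at the first time $t$ with $h_t<h$. Until then, the symbols below level $h$ are untouched. The \emph{risk} of a level in a configuration is the probability that it will be lost on uniform input. A level that has been lost has risk $1$. A reading mode is \emph{solid} if the top level has risk less than $1$ in this mode. A configuration is \emph{$\ell$-buriable} if some word of length at most $\ell$ leads from it to a solid mode. We use four facts.
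\begin{enumerate}
\item[(R1)] Reading $k$ letters multiplies the risk by at most $|A|^k$.
\item[(R2)] On uniform input the risk is a martingale. By L\'evy's zero--one law it tends almost surely to $1$ if the level is eventually lost, and to $0$ otherwise.
\item[(R3)] On uniform input, the probability that a given level is lost at a finite time $t\ge\ell$ tends to $0$ as $\ell\to\infty$. For the top level it depends only on the mode. Its maximum $\varphi(\ell)$ over the modes therefore tends to $0$.
\item[(R4)] Let $h$ be one of the top $\Delta$ levels of a configuration. At the time when $h$ is lost, $\D$ can be in at most $|Q|$ configurations, and each of them can be reached by a word of length at most a constant $\ell_0=\ell_0(\D)$.
\end{enumerate}
For (R4), note that the configuration is determined by the state in which level $h$ is removed. The words that produce this state depend only on the current state and the top $\Delta$ symbols.

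A time $t$ is a \emph{floor} of an infinite run if level $h_t$ is never lost afterwards (these are the minima of~\cite{EKM}). Every infinite run has infinitely many floors.

\subsection{Repeating one letter}

\begin{lemma}\label{lem:period}
Fix a configuration, a level $h$ and a letter $y$ such that $h$ is not lost on input $y^\omega$. There are $m^*\ge0$ and $T\ge1$ such that, for every word $z$, whether $h$ is lost on input $y^{m^*+jT}z$ does not depend on the integer $j>|z|$.
\end{lemma}

\begin{proof}
Take two floors $m^*<m^*+T_0$ of the run on $y^\omega$ with the same mode. At time $m^*+iT_0$ the state is then independent of $i$, and the stack has the form $\sigma\beta^i\gamma$, where $\gamma$ is a symbol and $h\le|\sigma|+1$. Put $T=(|Q|+1)!\,T_0$. If $\beta$ is empty we are done.

Otherwise compare the runs on $z$ for two values of $j$. They make the same moves as long as both have copies of $\beta$ left. Suppose that the erasing moves following some letter cross $|Q|$ whole copies. Then they repeat a state at a boundary between copies, so they cross all copies. They reach $\sigma$ in a state that depends only on the number of copies modulo $|Q|!$, and the two runs coincide from then on. Any other letter uses up at most $|Q|$ copies. As there are at least $(|z|+1)(|Q|+1)$ copies initially, $h$ is not lost before the two runs coincide.
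\end{proof}

\subsection{Contacts}

Suppose that $\D$ has read a word $w$ of length $n$. While reading a continuation, it has a \emph{contact} at time $t>n$ if $h_t<h_{t'}$ for all $t'\in[n,t-1]$. The \emph{level} of the contact is $h_t$. Contacts are the only moments at which $\D$ learns something new about its old stack, and each level has at most one.

Put $h^*=\min_{t\le n}h_t$. A level $h\in[h^*,h_n-1]$ is \emph{$\ell$-bad} if some continuation of $w$ has a contact at level $h$ in a configuration that is not $\ell$-buriable.

\begin{lemma}\label{lem:bad}
For every $\delta>0$ there is $\ell$ such that the following holds for all large $N$ and all initial configurations. Let $w$ be a uniform input, stopped at a stopping time $n$. With probability at least $1-\delta$, either $n>2N$ or at most $\delta N$ levels are $\ell$-bad.
\end{lemma}

\begin{proof}
Let $H\ge\Delta$ be large. Choose $\ell_1$ such that, from every non-solid mode, the top level is lost within $\ell_1$ uniform letters with probability at least $1-1/(4H)$. Put $\ell=2H\ell_1$. From a configuration that is not $\ell$-buriable, all modes met during $\ell$ letters are non-solid. Hence the height drops by at least $2H$ with probability at least $1/2$.

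Put $c=|A|^{-\ell_0}/2$. In the run on an infinite uniform input, call a time $t'$ \emph{fragile} if at some time $t\ge t'+H/\Delta$ the level $h_{t'}$ has not been lost since $t'$ and has risk at least $c$. Apply Doob's maximal inequality to the conditional probability that this level is lost after a finite delay of at least $H/\Delta$. It shows that $t'$ is fragile with probability at most $\varphi(H/\Delta)/c$.

For $h\in[h^*,h_n-1]$, let $t(h)$ be the last time up to $n$ at which the height is at most $h$. Let $h\ge h^*+H$ be $\ell$-bad, and put $t'=t(h-H)$ and $t=t(h)+1$. Then $h-2H<h_{t'}\le h-H$, the level $h_{t'}$ is not lost during $[t',n]$, and $t-t'\ge H/\Delta$. By (R4), applied to level $h+1$ at time $t$, the non-buriable configuration at level $h$ can be reached from time $t$ in at most $\ell_0$ letters. So $h_{t'}$ has risk at least $c$ at time $t$, and $t'$ is fragile.

Each $t'$ arises from at most $\Delta$ levels. Thus the number of bad levels is at most $H$ plus $\Delta$ times the number of fragile times before $n$. Markov's inequality finishes the proof when $H$ is large enough.
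\end{proof}

\subsection{From blocks to bits}

\begin{lemma}\label{lem:bits}
Let $A=\{0,1\}^B$. Suppose that every deterministic pushdown selector over $A$ selects a finite or balanced subsequence of $X\in A^\omega$. Then $X$, read as a binary sequence, satisfies Theorem~\ref{thm:main}(i).
\end{lemma}

\begin{proof}
Let $\D$ be a binary selector and $b$ a word of fewer than $B$ bits. There is a selector $\D_b$ over $A$ that keeps the next block exactly when $\D$, after reading $b$, would keep the next bit. It simulates $\D$ and stores a finite table with each stack symbol. For each state and each word of fewer than $B$ bits, the table gives the mode that $\D$ would reach from the stack below that symbol. Each table can be computed from the previous symbol and its table. (This is the predicting machine of~\cite{HU}.)

Sort the bits kept by $\D$ according to the part $b$ of their block that precedes them. The class of $b$ consists of the bits following $b$ in those blocks kept by $\D_b$ that start with $b$. It is thus finite or balanced, and so is the union of the classes.

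Now apply this to the selectors that keep a bit if $\D$ does and the previously kept bits end with a given word. By induction on the length of that word, an infinite subsequence selected by $\D$ is normal.

Finally, the capital of a gambler is a product of one factor for each mode $\theta$. The bits read in mode $\theta$ form a finite or balanced subsequence, and $\gamma(\theta,0)\gamma(\theta,1)<1$ unless both numbers equal $1$. So each factor is bounded.
\end{proof}

\section{The gambler and its mirror words}\label{sec:mirror}

\subsection{The gambler}

Fix a power of two $\kappa\le1/16$ and put $\rho=(\kappa/200)^2$. Let $s\ge1/\rho$ be a power of two, large enough for Lemma~\ref{lem:pillar} below, and let $L\ge1$. Let $\Sigma$ be the disjoint union of two sets $\Sigma_0,\Sigma_1$ of size $s$. From now on a letter of $A$ is a block of $B=L+\log_2(2s^3/\kappa)$ bits. It has four fields, in this order:
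\begin{itemize}
\item a \emph{kind}, with $1/\kappa$ values, of which one is \emph{idle}, one is \emph{walk}, and the others are \emph{plain};
\item a \emph{probe} $a\in\Sigma$;
\item a \emph{label} $q=\{q^0,q^1\}$, with $q^0\in\Sigma_0$ and $q^1\in\Sigma_1$;
\item a \emph{payload} of $L$ bits.
\end{itemize}
The \emph{record} of a letter consists of its label and payload. The gambler $\G$ keeps a stack of records, with a unary counter on top of them. A letter \emph{matches} if its probe belongs to the label of the top record. The moves of $\G$ are as follows.
\begin{itemize}
\item On a plain letter, reset the counter to $0$. Then pop the top record if the letter matches, and push the record of the letter otherwise.
\item On an idle letter, decrement the counter if it is positive. Otherwise pop the top record if the letter matches.
\item On a walk letter, pop the top record if the counter is $0$ and the letter matches. Otherwise toss a fair coin and add $1$ or $-1$ to the counter, replacing the result $-1$ by $0$.
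\end{itemize}
The gambler bets only when the counter is $0$ and the letter matches. It then stakes half of its capital on the payload being that of the top record, letting the stake ride bit by bit. If it is right we speak of a \emph{hit}, and the capital is multiplied by $(2^L+1)/2$. Otherwise we speak of a \emph{miss}, and the capital is halved. All this can be done by a binary pushdown gambler with rational bets.

\subsection{Pillars and descents}

A \emph{random word with $N$ packets} is a uniform input $w$ stopped at its $N$-th plain letter. Packet $i$ consists of the $i$-th plain letter and the run of non-plain letters just before it. We call the record of this plain letter \emph{record $i$} and its label $q_i$.

A \emph{trace} is a run of the following nondeterministic machine, which has no counter. Plain letters push or pop as in $\G$. A non-plain letter that matches may or may not pop. Other letters do nothing. The records of $\G$ always follow a trace.

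\begin{lemma}\label{lem:pops}
Fix an initial stack of records and the labels $q_i$. The conditional probability that some trace of $w$ removes an initial record at its $k$-th pop or later is at most $(9/s)^k$. A trace that removes an initial record during packet $j$ has by then made at least $(j+1)/2$ pops.
\end{lemma}

\begin{proof}
If the $k$-th pop removes an initial record, there have been at most $k-1$ pushes. So at most $2k-2$ plain letters came earlier, which gives the second claim.

List the actions up to this pop, each being a push, a plain pop or a non-plain pop. There are at most $9^k/2$ possible lists. A list determines which labels must be matched, and in which packets. A plain letter matches a given label with probability $1/s$. If a packet has $n$ non-plain letters, then $\EE\binom nr=(2\kappa/(1-2\kappa))^r\le1$. So they contain a subsequence matching $r$ given labels with probability at most $s^{-r}$. Each list is therefore feasible with probability at most $s^{-k}$. Sum over the lists and over all larger values of $k$.
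\end{proof}

We say that $w$ is \emph{$d$-tame} for a stack if no trace removes an initial record at its $(d/2)$-th pop or later. In that case fewer than $d$ initial records are removed, and none from packet $d$ on. Tameness fails with probability at most $(9/s)^{d/2}$.

A \emph{trace from $i$} starts with record $i$ alone on the stack and reads the packets $i+1,\dots,N$. An index $p$ is a \emph{pillar} if it has the following two properties.
\begin{itemize}
\item[$(L_p)$] There is no $i<p$ and no trace from $i$ in which the $p$-th plain letter pops record $i$.
\item[$(R_p)$] No trace from $p$ pops record $p$.
\end{itemize}
If $w$ is $d$-tame, every trace pushes every pillar $p\ge d$ and never pops it.

The \emph{upper data} at $p$ are the label $q_p$ and the packets after $p$. The \emph{lower data} are the earlier packets, the non-plain letters of packet $p$, and the probe of its plain letter. Condition $(L_p)$ depends on the lower data and $(R_p)$ on the upper data. If $p$ is a pillar, a trace from $i<p$ that still holds record $i$ at the $p$-th plain letter pushes record $p$, and so never pops record $i$. This gives the following \emph{splitting property}. Given that $p$ is a pillar, the lower and upper data are independent. The former determine the pillars below $p$, and the latter determine those above $p$.

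\begin{lemma}\label{lem:pillar}
If $s$ is large enough in terms of $\rho$, then for every $S\subseteq[1,N]$, and conditionally on all the labels $q_i$, the probability that $S$ contains no pillar is at most $\rho^{|S|}$.
\end{lemma}

\begin{proof}
Call an interval $I=[i,j]$ \emph{closed} if some trace from $i$ pops record $i$ during packet $j$. Given the labels, these events are independent for disjoint intervals. By Lemma~\ref{lem:pops} they have probability at most $(9/s)^{|I|/2}$.

Every non-pillar lies in a closed interval. A minimal cover of $S$ by intervals splits into two families of disjoint intervals. So if $S$ has no pillar, there are disjoint closed intervals, each meeting $S$, of total length at least $|S|/2$. With $\lambda=4/\rho^2$, this has probability at most
\[
\lambda^{-|S|/2}\prod_{p\in S}\Big(1+\sum_{I\ni p}\lambda^{|I|}(9/s)^{|I|/2}\Big).
\]
For large $s$ each inner sum is at most $1$, and the bound follows.
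\end{proof}

A \emph{descent} goes through the \emph{steps} $i,i-1,\dots,1$ and maintains a \emph{target} $p$. The target is a pillar or $0$, and is at most the current step. After step $i$, the target moves to the next lower pillar (or to $0$ if there is none) when $p\ge1$ and $q_p=q_i$. Otherwise it stays in place. Step $i$ is \emph{aligned} if $p=i$. The \emph{canonical} descent starts at step $N$ with the highest pillar as its target, or $0$ if there is none. By convention, step $N+1$ is aligned in it.

The \emph{safe letter} of a step is an idle letter whose probe lies in $q_i$, and lies outside $q_p$ whenever $p\ge1$ and $q_p\ne q_i$. We choose it by some fixed rule.

Given $d$, we say that $\G$ is \emph{in position $(i,p)$} if its counter is $0$ and its stack is a bottom part of its initial stack followed by records of $w$ of index at most $i$, including all pillars in $[d,p]$. The next lemma is immediate from the definitions, since record $i$ is on top whenever it is present.

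\begin{lemma}\label{lem:position}
If $w$ is $d$-tame for the initial stack, then after $w$ the gambler is in position $(N,p)$ for every $p$. The safe letter takes it from position $(i,p)$ to position $(i-1,p')$, where $p'$ is the next target. If $p=i\ge d$, any letter with a probe in $q_i$ does the same by popping record $i$. This letter is a hit if it carries the payload of that record.
\end{lemma}

\begin{lemma}\label{lem:window}
Fix $j\le i\le N$ and $J\ge0$, a set $T\subseteq[1,N]$, and probes $a_k$ for $k\in T$. Consider the event that $a_k\in q_k$ for all $k\in T$, and that some descent, started at step $i$ with at most $J$ pillars in $[p+1,i]$, has no aligned step among its first $j$. Its probability is at most $8^j\rho^{j-J}s^{-|T|}$.
\end{lemma}

\begin{proof}
Let $I=[i-j+1,i]$. Specify which indices in $I$ are pillars, where the initial target is (at a given index of $I$, or below $I$), and at which steps of $I$ the target moves. There are at most $8^j$ such patterns.

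As no step is aligned, the target leaves each pillar $p'\in I$ with $p'\le p$ at a step $k>p'$. The pattern determines $k$, and we have $q_{p'}=q_k$. Reveal the labels in decreasing order of index. Each such equality has conditional probability $s^{-2}\le\rho/s$. At every other index $k\in T$, the condition $a_k\in q_k$ has probability $1/s$. Given the labels, Lemma~\ref{lem:pillar} supplies a factor $\rho$ for each non-pillar. In all, at least $j-J$ indices supply a factor $\rho$.
\end{proof}

\begin{corollary}\label{cor:repair}
\begin{enumerate}
\item[(a)] The probability that $j$ given consecutive steps of the canonical descent are all unaligned is at most $2(8\rho)^j$.
\item[(b)] For all $J$ and $\eta>0$ there is $W$ with the following property, for all $W\le i\le N$. Start a descent at step $i$ with a target $J$ pillars below the canonical one (or $0$ if there are not enough pillars). With probability at least $1-\eta$, it agrees with the canonical descent after $W$ steps.
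\end{enumerate}
\end{corollary}

\begin{proof}
For (a), sum over the last aligned step before the given ones, and apply Lemma~\ref{lem:window} with $J=0$.

For (b), part (a) shows that with probability close to $1$ the canonical target at step $i$ exceeds $i-j$, for a large constant $j$. Lemma~\ref{lem:window}, with $J+j$ in place of $J$, then shows that the lowered descent is very likely to have an aligned step among its first $W$. The lowered target never exceeds the canonical one, so the two are equal from that step on.
\end{proof}

The $W$ safe letters of the lowered descent form the \emph{repair word} at step $i$. When the event in (b) holds, it returns $\G$ to the canonical position after the loss of up to $J$ records.

\subsection{A uniform mirror}

A \emph{mirror} of $w$ is a word with one letter for each step $i=N,\dots,1$ of the canonical descent, in this order. The letter of step $i$ has the payload of record $i$ and a probe in $q_i$. At an unaligned step it also has the kind and probe of the safe letter. By Lemma~\ref{lem:position}, if $w$ is $d$-tame then a mirror keeps $\G$ in the canonical position down to step $d$, and each aligned step $i\ge d$ is a hit.

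\begin{proposition}\label{prop:mirror}
A mirror $v$ of a random word with $N$ packets can be chosen at random so that $v$ is exactly uniform on $A^N$.
\end{proposition}

The idea is to hide the letters that we are forced to use among those that a uniform word contains anyway. It is in the spirit of the domination arguments of Liggett, Schonmann and Stacey~\cite{LSS}.

\begin{proof}
Give the letters of $v$ fresh uniform labels. Their payloads are uniform and independent of everything else that we use. It remains to output pairs (kind, probe). Let $\mu$ be the uniform measure on these pairs and on words of them, so that each pair has measure $\kappa/(2s)$.

Call step $i$ \emph{free} if steps $i+1$ and $i$ are both aligned, and \emph{forced} otherwise. At a forced step we output the safe pair. At a free step the output will depend on $q_i$, on the previous outputs and on private randomness. We show by induction that the word $\xi$ output before step $i$ has law $\mu$.

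\emph{At a free step, $q_i$ is uniform given $\xi$.} For $i=N$ this holds because $(L_N)$ does not involve $q_N$. Let $i<N$. By the splitting property, the event that step $i+1$ is aligned and the output so far is $\xi$ is the intersection of $(L_{i+1})$ with an event about the upper data at $i+1$ and the private randomness. Given $(R_{i+1})$, the indices $i$ and $i+1$ are both pillars exactly when $(L_i)$ holds and no probe of packet $i+1$ lies in $q_i$. The probability of this does not depend on the value of $q_i$.

\emph{Forced outputs are rare.} Fix $\xi$ and a pair $y$. Suppose that step $i$ is forced with output $y$, and let $i+j$ be the last aligned step before it. The steps $i+j-1,\dots,i$ are then all forced, and the first $\max(1,j-1)\ge j/2$ of them are unaligned. The $j$ probes output at these steps are prescribed by $\xi y$ and belong to the corresponding labels.

By Lemma~\ref{lem:window}, these conditions on the descent started at step $i+j-1$ have probability at most $(8\rho)^{j/2}s^{-j}$. Now condition on step $i+j$ being aligned and on the outputs up to that step. By the splitting property this amounts to conditioning on $i+j$ being a pillar, which at most doubles the probability. The outputs up to step $i+j$ have law $\mu$, so
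\[
\PP[\text{output }\xi y,\ \text{step $i$ forced}]
\le\mu(\xi y)\sum_{j\ge1}2\Big(\frac{2s}{\kappa}\Big)^{j}(8\rho)^{j/2}s^{-j}
\le\frac{\mu(\xi y)}{10}.
\]

\emph{Free outputs can compensate.} Let $f(y)\le\mu(y)/10$ be the conditional probability, given $\xi$, that step $i$ is forced with output $y$. It suffices to give the output at a free step the law $\nu=(\mu-f)/(1-\sum_yf(y))$, which lies between $0.9\mu$ and $\mu/0.9$. Let $\nu_1$ be its marginal on probes. Output the probe $q_i^0$ with probability
\[
s\nu_1(q_i^0)-s\nu_1(q_i^1)+\nu_1(\Sigma_1),
\]
and $q_i^1$ otherwise. This number is in $[0,1]$, because each of its three terms has absolute value in $[0.45,0.56]$. Averaging over the uniform label $q_i$ shows that the probe has law $\nu_1$. Finally, draw the kind from $\nu$ conditioned on the probe.
\end{proof}

\section{Main result for finitely many selectors}

\subsection{Burying a deterministic automaton}\label{sec:bury}

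The next proposition is the only place where the coin gives $\G$ an advantage. It provides a word that $\G$ almost ignores and from which a given deterministic automaton is unlikely to recover. It matters that $J$ does not depend on $\zeta$.

\begin{proposition}\label{prop:bury}
Let $\theta$ be a solid mode of a deterministic automaton $\D$ over $A$. Let $g_0\in A^*$ and $\eta>0$. There is $J$ such that, for every $\zeta\in(0,1)$, there is a random word $u$ with finitely many values and the following properties.
\begin{enumerate}
\item[(a)] If $\D$ starts in mode $\theta$ and reads any value of $u$, its initial top level has risk at most $\zeta$ afterwards.
\item[(b)] Let $\G$ read $g_0u$ from any configuration with counter $0$. With probability at least $1-\eta$ over $u$ and the coins, the only effect on its memory is to pop at most $J$ records.
\end{enumerate}
\end{proposition}

\begin{proof}
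Let $h_0$ be the initial top level and $1-\pi<1$ its risk. Choose $d$ with $(9/s)^{d/2}\le\eta\pi/100$. By Corollary~\ref{cor:repair}(a), choose $d'$ such that the canonical descent of a random word with at least $d'$ packets has an aligned step in $[d,d']$ with probability at least $1-\pi/100$. Put $J=2|g_0|+d+d'$.

Let $g_1$ and $g_2$ be independent random words with $N_1$ and $N_2$ packets, where $N_1,N_2>d'$. Put $g=g_1g_2$, and let $v$ be a uniform mirror of $g_2$, independent of $g_1$.

\medskip\noindent\emph{Step 1: choosing $g_1$.} Put $\zeta_1=|A|^{-\ell_0}\min(\zeta,1/(200|Q|))$. Call $g_1$ \emph{good} if, when $\D$ reads it from $\theta$, there is a time $t_1$ such that
\begin{itemize}
\item the level $h_0$ has risk at most $\zeta_1$ at time $t_1$;
\item the level $h_1$ that is on top at time $t_1$ has risk at most $1/100$ at the end of $g_1$.
\end{itemize}
On almost every infinite input that does not lose $h_0$, every late enough floor is such a time for all large $N_1$, by (R2). So we can fix $N_1$ and a finite set of good words $g_1$ of total probability at least $0.9\pi$. Fix $t_1$ for each of them.

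Let $\mathcal X$ be the set of configurations in which $\D$ can be when it loses $h_1$, over all continuations from time $t_1$. By (R4) and (R1), $|\mathcal X|\le|Q|$, and in each of them $h_0$ has risk at most $\min(\zeta,1/(200|Q|))$.

\medskip\noindent\emph{Step 2: choosing $g_2$ and $v$.} We require the following.
\begin{enumerate}
\item[(1)] $\D$ does not lose $h_1$ while reading $g_2$.
\item[(2)] The index $N_2$ is a pillar of $g_2$, and the first letter of $v$ is plain.
\item[(3)] The canonical descent of $g_2$ has an aligned step $p_2\in[d,d']$.
\item[(4)] From each configuration in $\mathcal X$, the first $N_2-d'$ letters of $v$ bring the risk of $h_0$ down to at most $\zeta|A|^{-(d'+N_1+|g_0|)}$.
\item[(5)] The canonical descent of $g$ has an aligned step $p_1\in[d,d']$.
\end{enumerate}
Given $g_1$ in our finite set, conditions (1), (2) and (3) fail with probability at most $1/100$, $\rho+2\kappa$ and $1/100$. Since $v$ is uniform and independent of $g_1$, (R2) shows that (4) fails with probability at most $1/100$ when $N_2$ is large. We also restrict $g_2$ to a finite set of probability at least $0.99$. All these requirements, including the one on $g_1$, then hold together with probability at least $0.9\pi\cdot\frac34-\pi/100>\pi/2$. We condition on this event.

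\medskip\noindent\emph{Step 3: two ways to erase $g_0g$.} Let $z$ consist of the safe letters of the whole canonical descent of $g$, followed by one idle letter for each plain letter of $g_0$, in reverse order, with a probe in its label. Let $z'$ consist of the letters of $v$ for the steps $N_2,\dots,p_2$, followed by the letters of $z$ from step $N_1+p_2-1$ on.

Let $\G$ read $g_0g$. Assume that $g$ is $d$-tame for the stack reached after $g_0$, and that $g_2$ is $d$-tame for the stack reached after $g_0g_1$. In spite of the conditioning, this fails with probability at most $\eta/25$. The counter is then $0$, and by (2) the top record is the last record of $g$.

If $\G$ now reads $z$, it removes all remaining records of $g_0g$. Up to step $p_1$ it touches nothing below record $p_1$, by Lemma~\ref{lem:position}. After that at most $d'+|g_0|$ letters remain. At most $|g_0|+d$ of the original records were lost while reading $g_0g$, so at most $J$ are lost in all.

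The word $z'$ has the same effect, \emph{whatever the value of the counter}. Indeed, its first letter is plain and resets the counter. The part taken from $v$ then removes exactly the records of index at least $N_1+p_2$. This leaves $\G$ in the canonical position for the rest of $z$.

\medskip\noindent\emph{Step 4: the test.} Take a walk letter $y$ and an idle letter $e$ that do not match the last record of $g$. After $g\,y^m$ the records are unchanged, and the counter is a reflected simple random walk at time $m$. Its value divided by $\sqrt m$ converges in law to the absolute value of a standard Gaussian. We define $u$ by three cases.

\emph{Case 1: $\D$ loses $h_1$ on $g\,y^m$ for some $m$.} Take the least such $m$, and put $u=g\,y^mz'$.

If Case 1 does not hold, apply Lemma~\ref{lem:period} to the configuration after $g$. For large $k$ it gives $m_0\sim k^{3/2}$ and $m_1\sim k^3$ such that $\D$ loses $h_1$ on both or on neither of the words
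\[
g\,y^{m_0}e^kz\qquad\text{and}\qquad g\,y^{m_1}e^kz .
\]
Take $k$ so large that the counter is at most $k$ after $y^{m_0}$, and exceeds $k+|z|$ after $y^{m_1}$, each with probability at least $1-\eta/2$. The gambler then executes $z$ in the first word, whereas in the second the counter absorbs all of $e^kz$.

\emph{Case 2: $\D$ loses $h_1$ on neither word.} Put $u=g\,y^{m_0}e^kz$.

\emph{Case 3: $\D$ loses $h_1$ on both words.} Let $u'$ be the shortest prefix of the second word on which it does, and put $u=u'z'$. By (1), $u'$ extends $g$.

In all three cases (b) follows from Step 3. For (a), consider first Case 2. The level $h_1$ is intact after $u$, and $\D$ cannot lose $h_0$ without passing through $\mathcal X$. So the risk is at most $\zeta$. In Cases 1 and 3, $\D$ starts reading $z'$ from a configuration in $\mathcal X$. The word $z'$ consists of the letters in (4) followed by at most $d'+N_1+|g_0|$ others, and (R1) gives (a).
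\end{proof}

\subsection{One stage}

\begin{proposition}\label{prop:stage}
Let $\D_1,\dots,\D_K$ be deterministic selectors over $A$, and let $\eta>0$. For all large $N$ and all configurations of the selectors, there is a random word $Y$ with $2N\le|Y|\le3N$ and the following properties.
\begin{enumerate}
\item[(a)] Each $\D_k$ has discrepancy at most $\eta N$ on every prefix of $Y$ during which its height does not drop more than $N^2$ below its initial value.
\item[(b)] From any configuration of $\G$, with probability at least $1-\eta$ over $Y$ and the coins, $Y$ contains at least $(\frac12-3\kappa)|Y|$ hits and at most $2\kappa|Y|$ misses.
\end{enumerate}
\end{proposition}

\begin{proof}
We choose constants in the order
\[
\delta,\ \ell,\ M,\ J,\ W,\ \zeta,\ \ell',\ d,\ N .
\]
An event is \emph{likely} if these choices can make its probability as close to $1$ as we wish, uniformly in the initial configurations. It suffices to construct $Y$ so that the bounds on its length, (a), and the counts in (b) are likely. The first two depend only on $Y$, and we may then condition on them.

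\medskip\noindent\emph{Construction.} Let $\ell$ be given by Lemma~\ref{lem:bad} for $\delta$ and all the selectors. There are finitely many triples $\tau=(\D_k,g_0,\theta)$ with $|g_0|\le\ell$ and $\theta$ a solid mode of $\D_k$. Apply Proposition~\ref{prop:bury} to each with a small error probability, and let $J$ be the largest resulting bound. Let $W$ be given by Corollary~\ref{cor:repair}(b) for $J$ and an error probability much smaller than $1/M$. Then choose $\zeta$, and sample the words $u_\tau$ independently.

Take a random word $w$ with $N$ packets and a uniform mirror $v$. Independently, \emph{mark} each step $i>W$ with probability $M/N$. The word $Y$ is $wv$, modified as follows. Say that a step $i>W$ is \emph{waiting} if its letter has not already been replaced and, just before it, some selector not yet treated is in an $\ell$-buriable configuration. At a marked waiting step we \emph{treat} one such selector $\D_k$:
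\begin{itemize}
\item we choose a word $g_0$ of length at most $\ell$ leading it to a solid mode $\theta$;
\item we insert $g_0u_\tau$, where $\tau=(\D_k,g_0,\theta)$;
\item we replace the next $W$ letters of $v$ by the repair word at step $i$.
\end{itemize}
There are at most $K$ treatments. The inserted and replacing words come from a finite set independent of $\ell'$ and $N$. By the law of large numbers, it is likely that $|w|\le(1+3\kappa)N$, and hence that $2N\le|Y|\le(2+4\kappa)N$.

\medskip\noindent\emph{The gambler.} It is likely that $w$ is $d$-tame for its initial stack, and that the event of Corollary~\ref{cor:repair}(b) holds at every marked step. Each $u_\tau$ is used at most once, and is independent of everything that happens before its use. So it is likely that every insertion only pops at most $J$ records. The gambler is then in the canonical position at all steps $i\ge d$ whose letter was not replaced, and scores a hit whenever such a step is aligned.

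Unaligned steps carry idle letters, and $v$ is uniform. So it is likely that there are at most $2\kappa N$ of them. Each letter of $w$ matches with conditional probability at most $1/s$. Altogether, it is likely that there are at least $(1-3\kappa)N$ hits and at most $3\kappa N$ misses. This gives the counts in (b).

\medskip\noindent\emph{A treated selector stays buried.} We claim it is likely that no treated selector loses, during $Y$, the level at which $g_0$ brought it to the mode $\theta$. Condition on the marks and on the words $u_\tau$. It is likely that the number of marks is bounded in terms of $M$, and that any two are more than $W+\ell'$ apart.

Fix a mark, a triple $\tau$ and a word $r\in A^W$. After $u_\tau r$, the level has risk at most $|A|^W\zeta$, by (R1). The $\ell'$ letters of $v$ that follow the replaced ones are uniform, so they lose the level with probability at most $|A|^W\zeta$. A union bound over the marks, $\tau$ and $r$ rules out such an early loss, by the choice of $\zeta$.

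For later losses, fix also the marks and the words used by the subsequent treatments. The number of choices is bounded independently of $\ell'$ and $N$. For each choice, the input after $r$ is uniform except at boundedly many prescribed places. Its law is therefore at most a constant times the uniform law. By (R3), the probability of a loss after more than $\ell'$ letters tends to $0$ as $\ell'\to\infty$. A second union bound proves the claim.

\medskip\noindent\emph{There are few contacts.} Each waiting step is marked with probability $M/N$, independently of the past, and at most $K$ of them are marked. So their expected number is at most $KN/M$, and it is likely that there are at most $\delta N$.

Fix a selector, and consider its contacts after $w$ at levels $h\ge h^*$. By the claim there are none after its treatment. Apart from boundedly many, each of the others is at an $\ell$-bad level or is immediately followed by a waiting step. By Lemma~\ref{lem:bad}, it is likely that there are at most $3\delta N$ such contacts.

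\medskip\noindent\emph{The discrepancy is small.} On $w$, it is likely that all prefixes have discrepancy at most $\eta N/3$, by Azuma's maximal inequality. For the rest of $Y$, define a \emph{description} to consist of
\begin{itemize}
\item the mode at the end of $w$, and the times and modes of at most $3\delta N$ contacts at levels $h\ge h^*$;
\item the time, state and height of the first contact below $h^*$, if there is one and its height is within $N^2$ of the initial height;
\item the places and contents of the modifications.
\end{itemize}
Given the true description, the selector can be simulated letter by letter from $v$, without knowing $w$, on all the prefixes that matter in (a). Indeed, between two contacts it uses only its mode at the first of them and the letters read. Below $h^*$, its stack is the known initial one.

Thus each description defines a rule that selects letters of $v$ on the basis of the earlier ones. Let the rule stop if the simulation contradicts the description. For a fixed rule, some prefix has discrepancy above $\eta N/3$ with probability at most $2|A|e^{-\eta^2N/18}$. If $\delta$ is small enough in terms of $\eta$ and the selectors, there are at most $e^{\eta^2N/100}$ descriptions for large $N$. So it is likely that no description has such a prefix. The modifications add only a constant, and (a) follows.
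\end{proof}

\section{The general case: all selectors at once}\label{sec:general}

Proposition~\ref{prop:stage} says little about a selector that keeps fewer than $\eta N$ letters per stage. As in Ville's classical construction~\cite{Ville}, we give priority to the selectors that have kept few letters so far.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Enumerate the deterministic pushdown selectors over $A$ as $\D_1,\D_2,\dots$. Put $\eta_1=1/4$. Given $\eta_j$, choose $N_j\ge1/\eta_j$, larger than the previous values, for which Proposition~\ref{prop:stage} holds with $\D_1,\dots,\D_j$ and $\eta_j$. Put $\delta_j=\eta_j/(jN_j)$ and choose $\eta_{j+1}<\delta_j^2$. The real intervals $(\delta_j,\sqrt{\eta_j}\,]$ are disjoint, and $\sum_j\sqrt{\eta_j}<\infty$.

\medskip\noindent\emph{Construction.} We build a random $X\in A^\omega$, starting from any word of length $N_2^4$. Let $n_i(t)$ be the number of letters kept by $\D_i$ among the first $t$. Suppose that $t$ letters have been produced, and let $K$ be the largest integer with $N_{2K}^4\le t$. By the pigeonhole principle, there is $j\in[K,2K]$ such that
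\[
n_i(t)/t\notin(\delta_j,\sqrt{\eta_j}\,]\qquad\text{for all }i\le K .
\]
We call $j$ the \emph{rank} of the next stage. Note that $N_j\le t^{1/4}\le\eta_jt$. A selector $\D_i$ with $i\le K$ is \emph{protected} during this stage if $n_i(t)\le\delta_jt$.

Sample a word $Y$ by Proposition~\ref{prop:stage}, with the parameters of rank $j$ and the current configurations. If no protected selector would keep a letter of $Y$, append $Y$. Otherwise the stage is \emph{spoiled}. In that case we replace the first such letter and all later letters of $Y$ by \emph{fresh} independent uniform letters, and append the result.

\medskip\noindent\emph{Deterministic selectors.} Fix $i$ with $n_i(T)\to\infty$. Almost surely, the fresh letters kept by $\D_i$ up to time $T$ have discrepancy $o(n_i(T))$, by the law of large numbers.

Once $K\ge i$, the selector keeps other letters only in stages where it is unprotected. Let $t_j\le T$ be the starting time of the last such stage of rank $j$, if there is one. Then $\sqrt{\eta_j}\,t_j<n_i(T)$. At most $t_j/N_j$ stages of rank $j$ start by time $t_j$. Each contributes at most $\eta_jN_j$ to the discrepancy, unless the height of $\D_i$ drops by more than $N_j^2$ during it. Only $O(t_j)$ symbols are pushed before time $t_j$. So there are $O(t_j/N_j^2)+1$ exceptional stages, each contributing at most $3N_j$. The total contribution of rank $j$ is therefore
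\[
O(\eta_jt_j+t_j/N_j+N_j)=O(\eta_jt_j)=O(\sqrt{\eta_j}\,n_i(T)),
\]
with constants that depend only on $\D_i$. Each rank is used finitely often, and $\sum_j\sqrt{\eta_j}$ converges. Hence the discrepancy of $\D_i$ at time $T$ is $o(n_i(T))$. Almost surely this holds for every such $i$, and Lemma~\ref{lem:bits} gives (i).

\medskip\noindent\emph{The probabilistic gambler.} A spoiled stage of rank $j$ starting at time $t$ increases some $n_i$ with $i\le j$ and $n_i(t)\le\delta_jt$. So at most $j(\delta_jT+1)$ of them start before time $T$, and their total length is at most $3\eta_jT+3jN_j$. Each rank is used finitely often, and the ranks used before $T$ satisfy $j\le N_j\le T^{1/4}$. Spoiled stages therefore occupy $o(T)$ of the first $T$ letters.

Given the past, including the past coin tosses, the word $Y$ of a stage of rank $j$ violates the counts in Proposition~\ref{prop:stage}(b) with probability at most $\eta_j$. The ranks tend to infinity, and a stage starting at time $t$ has length $O(t^{1/4})$. By the strong law of large numbers for martingales, these stages almost surely occupy $o(T)$ letters as well. So, almost surely, the first $T$ letters contain
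\[
\text{at least }(\tfrac12-3\kappa-o(1))T\text{ hits and at most }(2\kappa+o(1))T\text{ misses.}
\]
The sequence $X$ is independent of the coins. By Fubini's theorem we can fix one $X$ that satisfies (i) and for which these counts hold for almost all coin tosses.

Counting time in bits, we get almost surely
\[
\liminf_{n\to\infty}\frac{\log_2C_n}{n}\ge\frac{(L-1)(\frac12-3\kappa)-2\kappa}{L+\log_2(2s^3/\kappa)} .
\]
Since $s$ does not depend on $L$, the right-hand side exceeds $1/2-\varepsilon$ when $\kappa$ is small and $L$ is large. This proves (ii).

For (iii), let the selector simulate $\G$. In each letter on which $\G$ bets, it keeps the payload bits at the places where the top record has a $0$. The sequence $X$ is balanced over $A$. So for large $L$, the letters whose payload has fewer than $L/3$ zeros have frequency at most $\kappa$. Among the first $T$ letters the selector thus keeps at least $(\frac12-4\kappa-o(1))TL/3$ zeros and at most $(2\kappa+o(1))TL$ ones. For small $\kappa$ this gives (iii).
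\end{proof}

\section{The rate $1/2$ is optimal}

A symbol on the stack links only two moments of a run: the one at which it is pushed and the one at which it is popped. The following proof turns this remark into a square root.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Turn the gambler into a generator which, in mode $\theta$, emits the bit $a$ with probability $\gamma(\theta,a)/2$ and then moves as if it had read $a$. Then $2^{-n}\EE[C_n]$ is the probability that the first $n$ bits emitted are those of $X$. By keeping the top symbol in the state, we may split each move into \emph{elementary moves}. Each of these emits at most one bit, pushes or pops at most one symbol, and depends on the stack only through the symbol that it pops. Emitting $n$ bits takes $O(n)$ elementary moves.

Fix $k$ and cut a run into blocks of $k$ elementary moves. Consider the symbols pushed in one block and popped in a later one, and group them according to this pair of blocks. The pairs do not cross, so there are $O(n/k)$ groups. For each group, cut also just before its first push and just after its last push, and likewise for its pops. This divides the run into $O(n/k)$ intervals of at most $k$ moves. Each interval is either \emph{single}, meaning that it exchanges no symbol with another interval, or \emph{paired} with one other interval, the later of the two popping exactly what the earlier one leaves.

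The \emph{skeleton} of the run records the cuts, the states at the cuts, the pairing and the number of bits emitted in each interval. There are $2^{O(n\log k/k)}$ skeletons. A skeleton splits the first $n$ bits of $X$ into words, one for each interval.

The runs with a given skeleton that emit these bits have total probability at most a product of factors of two types.
\begin{itemize}
\item A single interval with word $u$ gives a factor $g(u)$. This is the probability of emitting $u$ in the given number of moves, from the given state and an empty stack.
\item A pair with words $u,u'$ gives a factor $g(u,u')$. It is defined in the same way, by running the two intervals one after the other and resetting the state in between.
\end{itemize}
Runs that try to pop the empty stack are discarded. We have $g(u)\le\sqrt{g(u)}$ and $g(u,u')\le\sqrt{g'(u)g''(u')}$, where $g',g''$ are the marginals of $g$. So the product is at most the square root of a product with one factor $f(u)$ per interval. Here $f$ ranges over a fixed family of $O(k^2)$ subprobability distributions on words of length at most $k$.

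Call a word $u$ \emph{heavy} if $f(u)>2^{-|u|+\sqrt k}$ for some $f$ in this family. The sum of $2^{-|u|}$ over the heavy words is $O(k^22^{-\sqrt k})$. By normality, their occurrences cover at most $O(k^32^{-\sqrt k})n+o(n)$ of the first $n$ bits of $X$. Bound $f(u)$ by $1$ for heavy words and by $2^{-|u|+\sqrt k}$ for the others. Summing over skeletons, we obtain
\[
\limsup_{n\to\infty}\frac{\log_2\EE[C_n]}{n}\le\frac12+O\Big(\frac{\log k}{k}+\frac1{\sqrt k}+k^32^{-\sqrt k}\Big).
\]
Let $k\to\infty$. The almost sure bound follows from Markov's inequality and the Borel--Cantelli lemma.
\end{proof}

\section{Conclusion and open questions}

Coins are useless to a finite automaton facing a normal sequence, but a single stack changes this completely. There are sequences on which no deterministic pushdown automaton finds any bias, while a probabilistic one wins almost surely (Theorem~\ref{thm:main}). It does so at a rate arbitrarily close to the best that any pushdown gambler can achieve on any normal sequence (Theorem~\ref{thm:upper}).

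We leave two questions. First, our gambler uses erasing moves to reset its counter, and Step 4 of Proposition~\ref{prop:bury} relies on this. Can a gambler with no silent moves achieve the same separation? Second, do coins help automata with a single counter? The results of~\cite{CFBM} suggest that any advantage there would have to be subexponential.

\end{document}
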